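\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, tikz-cd, enumitem, hyperref}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Frm}{\mathsf{Frm}}
\newcommand{\FrmP}{\mathsf{Frm}^{\mathsf P}}
\newcommand{\FrmSup}{\mathsf{Frm}^{\mathsf{Sup}}}
\newcommand{\KRFrm}{\mathsf{KRFrm}}
\newcommand{\KRFrmP}{\mathsf{KRFrm}^{\mathsf P}}
\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\KHausR}{\mathsf{KHaus}^{\mathsf R}}
\newcommand{\devS}{\mathsf{DeV}^{\mathsf S}}
\newcommand{\J}{\mathbb J}
\newcommand{\V}{\mathbb V}
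\newcommand{\LL}{\mathbb L}
\newcommand{\N}{\mathbb N}
\newcommand{\Op}{\mathcal O}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\D}{\mathcal D}
\newcommand{\Pow}{\mathcal P}
\newcommand{\Pf}{\mathcal P_\omega}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}

\title[Powerlocale endofunctors for preframe homomorphisms]{Powerlocale endofunctors for preframe homomorphisms and their de Vries duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Johnstone's Vietoris endofunctor extends uniquely to the category of all frames and preframe homomorphisms, and we give the extension by a formula. This removes compactness and regularity from a theorem of Abbadini, Bezhanishvili, and Carai. More generally, for the powerlocale of Venema, Vickers, and Vosmaer associated with a set functor $T$, we determine exactly when an extension exists to the monotone maps that preserve any given selection of finite meets, finite joins, and directed joins. As a consequence, the $T$-powerlocale preserves compactness iff $T$ preserves finite sets, which answers a question of these authors. For every such $T$ we obtain an endofunctor on compact Hausdorff spaces, show that it has exactly one extension to closed relations, and construct its de Vries dual directly.
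\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Vietoris space $\V(X)$ of closed subsets of a compact Hausdorff space $X$ has a pointfree counterpart due to Johnstone \cite{Joh82,Joh85}. It assigns to a frame $L$ a frame $\J(L)$ with generators $\Box_a,\Diamond_a$ for $a\in L$. This is an endofunctor on the category $\Frm$ of all frames, and its restriction to the category $\KRFrm$ of compact regular frames is dual to $\V\colon\KHaus\to\KHaus$.

Abbadini, Bezhanishvili, and Carai \cite{ABC23b} passed from continuous functions to closed relations. They used the Egli--Milner lifting to extend $\V$ to an endofunctor $\V^{\mathsf R}$ on the category $\KHausR$ of compact Hausdorff spaces and closed relations (see also \cite{GPA21}). Their main theorem describes its duals: an endofunctor $\LL^{\mathsf S}$ on the category $\devS$ of de Vries algebras and compatible subordinations, and an endofunctor $\J^{\mathsf P}$ on the category $\KRFrmP$ of compact regular frames and preframe homomorphisms. Both are composites that pass through boolean algebras, so the method is confined to the compact regular setting. The last remark of their paper explains that the obstacle to lifting a preframe homomorphism directly is to show that the lift is well defined.

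We show that neither compactness nor regularity is needed. For every preframe homomorphism $h\colon L\to M$ between frames there is a unique preframe homomorphism $\J(L)\to\J(M)$ such that
\[
\Diamond_a\vee\Box_{b_1}\vee\dots\vee\Box_{b_n}\ \longmapsto\ \Diamond_{h(a)}\vee\Box_{h(b_1)}\vee\dots\vee\Box_{h(b_n)}
\qquad (a\le b_1,\dots,b_n),
\]
and this is the only way to extend $\J$ functorially (Corollary~\ref{cor:Johnstone}).

The result is one case of a classification. Venema, Vickers, and Vosmaer \cite{VVV13} associated an endofunctor $\J_T$ on $\Frm$ with each finitary set functor $T$ preserving inclusions and weak pullbacks. Johnstone's endofunctor arises from the finite powerset functor. There are eight categories whose objects are frames and whose morphisms are the monotone maps preserving a selection of finite meets, finite joins, and directed joins. In Theorem~\ref{thm:classification} we prove that $\J_T$ has at most one extension to each of them, and that the extension exists
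\begin{enumerate}
\item always, if the morphisms preserve all joins;
\item for preframe homomorphisms, iff $TX\to T1$ has finite fibers for every finite set $X$;
\item in the other five cases, iff $T\cong A+B\times(-)$ for some sets $A,B$.
\end{enumerate}
In particular, $\J$ extends neither to Scott-continuous maps nor to lattice homomorphisms. Existence in (1) can also be read off from the flat site presentation in \cite{VVV13}. Existence in (2) is the main point. We derive it from a theorem that reduces the extension problem to finite frames for a general class of endofunctors (Section~\ref{sec:finite}). The proof uses the double coverage technique of Vickers and Townsend \cite{VT04}.

In \cite[Sec.~4]{VVV13} it is shown that $\J_T$ preserves compact zero-dimensional frames when $T$ preserves finite sets. The question of which $T$ make $\J_T$ preserve compactness, or compactness together with regularity, was left open \cite[Sec.~5]{VVV13}. Since the compactness of $L$ says that the right adjoint of $2\to L$ is a preframe homomorphism, (2) gives the answer: each of the two properties is preserved iff $T$ preserves finite sets (Theorem~\ref{thm:compact}).

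Every such $T$ therefore yields an endofunctor $\V_T$ on $\KHaus$, together with an extension to $\KHausR$. Extensions to relations that preserve inclusions are well understood \cite{Bar70,CKW91,KMJ19}. Without that assumption uniqueness can fail: Goncharov, Hofmann, Nora, Schr\"oder, and Wild \cite{GHNSW26} proved that accessible set functors have at most one extension to relations, but the powerset functor has three. We show that $\V_T$, and in particular $\V$, has exactly one (Theorem~\ref{thm:KHaus}). Finally, in Section~\ref{sec:deV} we construct the de Vries dual of this extension by completing the preordered set $T(B\setminus\{0\})$. The main theorem of \cite{ABC23b} is recovered, with explicit descriptions of $\LL^{\mathsf S}$ and $\J^{\mathsf P}$, by taking $T$ to be the finite powerset functor.

\section{The endofunctor \texorpdfstring{$\J_T$}{J\_T} on \texorpdfstring{$\Frm$}{Frm}}

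In this section we recall the $T$-powerlocale and compute it on frames of upsets. We write $R\seq S$ for the composite of relations in which $R$ comes first, and $R^\dagger$ for the converse of $R$. Functions are identified with their graphs. For $R\subseteq Y\times X$ and $U\subseteq X$ put
\[
\Diamond_RU=R^{-1}[U],\qquad \Box_RU=\{y\in Y\mid R[y]\subseteq U\}.
\]

Throughout, $T\colon\Set\to\Set$ preserves inclusions and weak pullbacks and is \emph{finitary}, meaning that each $\xi\in TX$ lies in $TA$ for some finite $A\subseteq X$. There is a least such $A$, denoted $\Base(\xi)$. The \emph{shape} of $\xi$ is its image under the canonical map $TX\to T1$. The \emph{lifting} of a relation $R$ with projections $\pi_1,\pi_2$ is $R_T=(T\pi_1)^\dagger\seq T\pi_2$. We use the following standard facts, usually without mention.

\begin{lemma}[see {\cite[Sec.~2]{VVV13}}]\label{lem:lifting}
\hfill
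\begin{enumerate}
\item The assignment $R\mapsto R_T$ preserves inclusions, composites, and converses, and $f_T=Tf$ for each function $f$.
\item $(R\cap(A\times B))_T=R_T\cap(TA\times TB)$.
\item $\Base(Tf(\xi))=f[\Base(\xi)]$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:calculus}
\hfill
\begin{enumerate}
\item $Tf(\xi)\mathrel{R_T}Tg(\zeta)$ iff $\xi\mathrel{(f\seq R\seq g^\dagger)_T}\zeta$.
\item If $\xi\mathrel{R_T}\zeta$, then $\xi\mathrel{Q_T}\zeta$ for some finite $Q\subseteq R$ with domain $\Base(\xi)$ and range $\Base(\zeta)$.
\item If $\xi\mathrel{R_T}\zeta$, then $\xi$ and $\zeta$ have the same shape. The converse holds if $\Base(\xi)\times\Base(\zeta)\subseteq R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from Lemma~\ref{lem:lifting}(1). For (2), let $Q$ be the base of an element of $TR$ that projects to $\xi$ and $\zeta$. For (3), apply (1) to the functions into $1$ and use Lemma~\ref{lem:lifting}(2).
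\end{proof}

The lifting $\le_T$ of a preorder is a preorder, and we always equip $TX$ with it.

\begin{definition}[{\cite[Sec.~3]{VVV13}}]
For a frame $L$, let $\J_T(L)$ be the frame with generators $\nabla\alpha$, for $\alpha\in TL$, and relations
\[
\begin{array}{lll}
(\nabla1) & \nabla\alpha\le\nabla\beta & (\alpha\le_T\beta),\\[2pt]
(\nabla2) & \bigwedge_{\gamma\in\Gamma}\nabla\gamma\le\bigvee\{\nabla\beta\mid\beta\le_T\gamma\text{ for all }\gamma\in\Gamma\} & (\Gamma\subseteq TL\text{ finite}),\\[2pt]
(\nabla3) & \nabla\big((T\bigvee)(\Phi)\big)\le\bigvee\{\nabla\beta\mid\beta\in_T\Phi\} & (\Phi\in T\Pow L).
\end{array}
\]
For a frame homomorphism $f$, let $\J_T(f)$ be the frame homomorphism sending $\nabla\alpha$ to $\nabla Tf(\alpha)$.
\end{definition}

\begin{remark}
In \cite{VVV13} this endofunctor is denoted $V_T$, and the join in $(\nabla2)$ is taken over the elements $(T\bigwedge)(\Psi)$ with $\Psi\in T\Pf C$ and $\gamma\in_T\Psi$ for all $\gamma\in\Gamma$. Here $\Pf$ is the finite powerset functor and $C=\bigcup_{\gamma\in\Gamma}\Base(\gamma)$. The two versions are equivalent given $(\nabla1)$. Indeed, each such element is a lower bound of $\Gamma$, and a lower bound $\beta$ lies below the element obtained from $\Psi=Tu(\beta)$, where $u(a)=\{c\in C\mid a\le c\}$.
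\end{remark}

By $(\nabla1)$ and $(\nabla2)$, every element of $\J_T(L)$ is a join of generators. By $(\nabla1)$, the functor $\J_T$ is \emph{locally monotone}: $f\le g$ implies $\J_T(f)\le\J_T(g)$.

\begin{definition}
We say that $T$ has \emph{finite fibers} if, for each finite set $X$, only finitely many elements of $TX$ have any given shape. We say that $T$ is \emph{linear} if every base has at most one element.
\end{definition}

\begin{example}\label{ex:functors}
The functor $\Pf$ preserves finite sets and is not linear. Its lifting is the Egli--Milner lifting, and $\J_{\Pf}$ is naturally isomorphic to $\J$, with
\[
\Box_a=\nabla\{a\}\vee\nabla\varnothing\quad\text{and}\quad\Diamond_a=\nabla\{a,1\}
\]
\cite[Sec.~3]{VVV13}. The functors of lists and of finite multisets have finite fibers but do not preserve finite sets. The functor of finitely supported probability distributions does not have finite fibers.
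\end{example}

\begin{lemma}\label{lem:cover}
Let $L$ be a frame, $v\colon X\to L$ a function, and $\xi\in TX$.
\begin{enumerate}
\item If $R\subseteq L\times X$ and $v(x)=\bigvee R^{-1}[x]$ for all $x$, then
\[
\nabla Tv(\xi)=\bigvee\{\nabla\alpha\mid\alpha\mathrel{R_T}\xi\}.
\]
\item If $v$ is the pointwise join of a directed family $(v_i)$, then $\nabla Tv(\xi)=\bigvee_i\nabla Tv_i(\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both items $\ge$ follows from $(\nabla1)$. For $\le$ in (1), apply $(\nabla3)$ to $Tr(\xi)$, where $r(x)=R^{-1}[x]$. For $\le$ in (2), apply (1) with $a\mathrel Rx$ iff $a\le v_i(x)$ for some $i$. If $\alpha\mathrel{R_T}\xi$, then Lemma~\ref{lem:calculus}(2) and directedness give $\alpha\le_TTv_i(\xi)$ for some $i$.
\end{proof}

Let $\Up(X)$ be the frame of upsets of a preordered set $X$. For $\alpha\in T\Up(X)$ put $\sem\alpha=\{\xi\in TX\mid\xi\in_T\alpha\}$. The next result says that on frames of upsets $\J_T$ is dual to the ordered version of $T$ studied in \cite{BKV15}.

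\begin{proposition}\label{prop:upsets}
For each poset $X$, the assignment $\nabla\alpha\mapsto\sem\alpha$ extends to an isomorphism $\J_T(\Up(X))\cong\Up(TX)$. For a monotone map $f$, it identifies $\J_T(f^{-1})$ with $(Tf)^{-1}$.
\end{proposition}

\begin{proof}
Let $\eta(x)=\up x$. Lifting the equalities ${\ge}\seq{\in}={\in}$ and $\eta\seq{\subseteq}={\in}$ shows that $\sem\alpha$ is an upset and that $\xi\in\sem\alpha$ iff $T\eta(\xi)\subseteq_T\alpha$. Also $\sem{T\eta(\xi)}=\up\xi$. Therefore, $\sem{-}$ respects $(\nabla1)$, and it respects $(\nabla2)$ because $\xi\in\bigcap_{\gamma\in\Gamma}\sem\gamma$ makes $T\eta(\xi)$ a lower bound of $\Gamma$. It respects $(\nabla3)$ because $x\in\bigcup A$ iff $x\mathrel{({\in}\seq{\in})}A$. We obtain a frame homomorphism, which is onto since its image contains the principal upsets.

Each upset $U$ is the join of the $\eta(x)$ with $x\in U$. Applying Lemma~\ref{lem:cover}(1) to $\eta^\dagger\seq{\in}$ gives $\nabla\alpha=\bigvee\{\nabla T\eta(\xi)\mid\xi\in\sem\alpha\}$. Thus, the join-preserving map $W\mapsto\bigvee_{\xi\in W}\nabla T\eta(\xi)$ is a left inverse of our homomorphism. The last assertion follows from Lemma~\ref{lem:calculus}(1), since $x\in f^{-1}(U)$ iff $f(x)\in U$.
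\end{proof}

From now on we identify these two frames. In particular, $\J_T(\Pow X)=\Pow(TX)$ for every set $X$.

\section{Finitely determined endofunctors}\label{sec:finite}

In this section we reduce the extension problem to finite frames. We first name the categories involved.

\begin{definition}
Let the symbols $\wedge$, $\vee$, $\up$ stand for finite meets, finite joins, and directed joins, where the finite operations include the empty ones. For $\Sigma\subseteq\{\wedge,\vee,\up\}$, a \emph{$\Sigma$-map} is a monotone map between frames that preserves the operations in $\Sigma$. Let $\Frm^\Sigma$ be the category of frames and $\Sigma$-maps. An \emph{extension} of $F\colon\Frm\to\Frm$ to $\Frm^\Sigma$ is an endofunctor on $\Frm^\Sigma$ that agrees with $F$ on $\Frm$.
\end{definition}

We write $\FrmP$ when $\Sigma=\{\wedge,\up\}$, so that the morphisms are the preframe homomorphisms, and $\FrmSup$ when $\Sigma=\{\vee,\up\}$. The $\{\up\}$-maps are the Scott-continuous maps.

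Finite subsets of a frame generate finite subframes. The free frame $\Fr(Y)$ on a finite set $Y$ is finite, and so is the coproduct of two finite frames. For $v\colon Y\to L$ we write $\widehat v\colon\Fr(Y)\to L$ for the induced homomorphism. Directed joins of frame homomorphisms are computed pointwise, and $v\mapsto\widehat v$ preserves directed joins.

\begin{definition}
Let $F$ be an endofunctor on $\Frm$ and $L,N$ frames. A \emph{cocone} from $L$ to $N$ is a family of Scott-continuous maps $\psi_g\colon FD\to N$, indexed by the frame homomorphisms $g\colon D\to L$ with $D$ finite, such that
\begin{enumerate}[label=(C\arabic*)]
\item $\psi_{g\circ f}=\psi_g\circ Ff$ for each homomorphism $f\colon D'\to D$ of finite frames;
\item $\psi_{\bigvee g_i}=\bigvee\psi_{g_i}$ for each directed family of homomorphisms $g_i\colon D\to L$.
\end{enumerate}
We call $F$ \emph{finitely determined} if, for each $L$, the family $(Fg)$ is a cocone, and each cocone of frame homomorphisms from $L$ to $N$ equals $(\varphi\circ Fg)$ for a unique frame homomorphism $\varphi\colon FL\to N$.
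\end{definition}

\begin{proposition}\label{prop:JT determined}
$\J_T$ is finitely determined.
\end{proposition}

\begin{proof}
The family $(\J_T(g))$ satisfies (C2) by Lemma~\ref{lem:cover}(2). Let $(\psi_g)$ be a cocone of frame homomorphisms from $L$ to $N$. For $\alpha\in TL$ we are forced to put $\varphi(\nabla\alpha)=\psi_i(\nabla\alpha)$, where $i$ is the inclusion of a finite subframe containing $\Base(\alpha)$. By (C1), this does not depend on the subframe, and $\varphi(\nabla Tg(\alpha))=\psi_g(\nabla\alpha)$ for all $g\colon D\to L$ and $\alpha\in TD$. It remains to check the relations.

Each instance of $(\nabla1)$ or $(\nabla2)$ follows from the corresponding instance in a finite subframe. For $(\nabla3)$, let $\Phi\in T\Pow L$ and $Y=\Base(\Phi)$. Let $c$ range over the functions $Y\to\Pf L$ with $c(A)\subseteq A$ for all $A\in Y$, and put $v_c(A)=\bigvee c(A)$. The $v_c$ form a directed family whose join is $A\mapsto\bigvee A$. Applying (C2) to the homomorphisms $\widehat{v_c}$ gives
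\[
\varphi\big(\nabla(T\textstyle\bigvee)(\Phi)\big)=\bigvee_c\varphi(\nabla Tv_c(\Phi)).
\]
By $(\nabla3)$ in a finite subframe containing all the sets $c(A)$, the term indexed by $c$ lies below $\bigvee\{\varphi(\nabla\beta)\mid\beta\in_TTc(\Phi)\}$. Since $c(A)\subseteq A$, each such $\beta$ satisfies $\beta\in_T\Phi$.
\end{proof}

The next lemma says that the universal property also holds for maps that are merely Scott-continuous. It is an instance of the double coverage theorem of \cite{VT04}. We include a proof, whose last part is a familiar argument in the style of \cite{Ban88}.

\begin{lemma}\label{lem:coverage}
Let $F$ be finitely determined and $(\psi_g)$ a cocone from $L$ to $N$. There is a unique Scott-continuous map $\psi\colon FL\to N$ with $\psi\circ Fg=\psi_g$ for all $g$. If all the $\psi_g$ preserve finite meets, or all preserve finite joins, then so does $\psi$.
\end{lemma}

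\begin{proof}
Call the elements $Fg(t)$ of $FL$ \emph{basic}. Any two of them lie in the image of a single $Fg$, so they form a bounded sublattice. Their joins form a subframe, into which the cocone $(Fg)$ corestricts. By the universal property, this subframe is $FL$. Thus, every element of $FL$ is a directed join of basic elements. This proves uniqueness, and it reduces the last assertion to basic elements, for which it is clear.

For existence, let $K$ be the directed colimit of the distributive lattices $FD$, where $D$ ranges over the finite subframes of $L$. Factoring $g\colon D\to L$ through its image gives a lattice homomorphism $\kappa_g\colon FD\to K$. These satisfy (C1). Moreover, $g\le g'$ implies $\kappa_g\le\kappa_{g'}$, since $g,g'$ corestrict to a common finite subframe and $F$ is monotone on the corestrictions by (C2). The cocone induces a monotone map $p\colon K\to N$ with $p\circ\kappa_g=\psi_g$.

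For $x\in K$ and $U\subseteq K$, write $x\lhd U$ if $x=\kappa_g(t)$ and $U=\{\kappa_{g_i}(t_i)\}_i$ for some directed family $(g_i,t_i)$ in $\Frm(D,L)\times FD$ with join $(g,t)$. In this case $p(x)=\bigvee p[U]$. We claim that for each $y\in K$,
\begin{equation}\label{eq:stable}
x\lhd U\ \text{ implies }\ x\wedge y\lhd\{u\wedge y\mid u\in U\}\ \text{ and }\ x\vee y\lhd\{u\vee y\mid u\in U\}.
\end{equation}
Indeed, write $y=\kappa_{g'}(t')$ with $g'\colon D'\to L$, and let $e,e'$ be the injections of $D,D'$ into their coproduct. The copairings $[g_i,g']$ have directed join $[g,g']$. Pairing them with $Fe(t_i)\wedge Fe'(t')$, or with $Fe(t_i)\vee Fe'(t')$, gives the required families.

Call an ideal $I$ of $K$ \emph{saturated} if $x\lhd U\subseteq I$ implies $x\in I$. Saturated ideals are closed under intersections. By the first half of \eqref{eq:stable}, if $I$ is saturated, then so is the Heyting implication $I'\to I$ for every ideal $I'$. Therefore, saturation is a nucleus $j$ on the frame of ideals, and the saturated ideals form a frame $N_0$. The maps $t\mapsto j(\dn\kappa_g(t))$ form a cocone of frame homomorphisms from $L$ to $N_0$. Let $\theta\colon FL\to N_0$ be the induced homomorphism.

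Put $\rho(I)=\bigvee p[I]$ for each ideal $I$. We show that $\rho(jI)=\rho(I)$. Let
\begin{align*}
A&=\{y\in K\mid p(y\vee z)\le\rho(I)\text{ for all }z\in I\},\\
I'&=\{x\in K\mid x\vee y\in A\text{ for all }y\in A\}.
\end{align*}
Then $A$ is a downset containing $0$, and $I'$ is an ideal with $I\subseteq I'\subseteq A$. By the second half of \eqref{eq:stable}, $x\lhd U\subseteq A$ implies $x\in A$. A second application shows that $I'$ is saturated. Thus, $jI\subseteq A$, and so $\rho(jI)\le\rho(I)$. The other inequality is clear.

A directed join in $N_0$ is the saturation of the union. Consequently, $\rho$ is Scott-continuous on $N_0$, and $\psi=\rho\circ\theta$ satisfies $\psi(Fg(t))=p(\kappa_g(t))=\psi_g(t)$.
\end{proof}

\begin{theorem}\label{thm:reduction}
Let $F$ be finitely determined, let $\mathsf C$ be $\FrmP$ or $\FrmSup$, and let $\mathsf C_0$ be the full subcategory of $\mathsf C$ consisting of finite frames. Every functor $E_0\colon\mathsf C_0\to\mathsf C$ that agrees with $F$ on objects and frame homomorphisms is the restriction of an extension of $F$ to $\mathsf C$.
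\end{theorem}

\begin{proof}
Let $k\colon D\to M$ be a morphism of $\mathsf C$ with $D$ finite. Write $k=g\circ l$, where $l$ is in $\mathsf C_0$ and $g$ is a frame homomorphism; for example, let $g$ be the inclusion of a finite subframe containing $k[D]$. Put
\[
\widetilde k=Fg\circ E_0l\colon FD\to FM.
\]
This is independent of the factorization. Indeed, if $i$ is the inclusion of any finite subframe containing the image of $g$, then $\widetilde k=Fi\circ E_0k'$, where $k'$ is the corestriction of $k$. It follows that $\widetilde{kl}=\widetilde k\circ E_0l$ for every $l$ in $\mathsf C_0$ with codomain $D$.

Let $h\colon L\to M$ be a morphism of $\mathsf C$. We show that the maps $\psi_g=\widetilde{hg}$ form a cocone from $L$ to $FM$. We have just seen (C1). For (C2), fix a finite frame $D$. If $\mathsf C=\FrmP$, let $Y$ be the set of meet-prime elements of $D$, and define
\[
\iota\colon D\to\Fr(Y),\qquad\iota(d)=\bigwedge\{y\in Y\mid d\le y\},
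\]
where the meet is formed in $\Fr(Y)$. Primeness shows that $\iota$ preserves finite meets. If $\mathsf C=\FrmSup$, use the join-prime elements and the order-dual definition. In either case $\iota$ is in $\mathsf C_0$, and each $k\colon D\to M$ in $\mathsf C$ equals $\widehat{k|_Y}\circ\iota$. Therefore,
\[
\psi_g=F\big(\widehat{hg|_Y}\big)\circ E_0\iota.
\]
The map $\iota$ does not depend on $g$. Since $h$ is Scott-continuous, $g\mapsto\widehat{hg|_Y}$ preserves directed joins. Thus, (C2) for $\psi$ follows from (C2) for $F$ at the frame $M$.

By Lemma~\ref{lem:coverage}, there is a unique morphism $Eh\colon FL\to FM$ of $\mathsf C$ with $Eh\circ Fg=\widetilde{hg}$ for all $g$. For $k=g\circ l$ as above, now with codomain $L$, we get $Eh\circ\widetilde k=\widetilde{hg}\circ E_0l=\widetilde{hk}$. Hence, $Eh'\circ Eh\circ Fg=\widetilde{h'hg}$, and uniqueness yields $Eh'\circ Eh=E(h'h)$. If $h$ is a frame homomorphism, then $\widetilde{hg}=Fh\circ Fg$, so $Eh=Fh$. If $h$ is in $\mathsf C_0$, then $Eh=\widetilde h=E_0h$.
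\end{proof}

\section{Extending \texorpdfstring{$\J_T$}{J\_T} to \texorpdfstring{$\FrmSup$}{Frm-Sup} and \texorpdfstring{$\FrmP$}{Frm-P}}

In this section we construct the two extensions, prove that extensions are unique, and describe them by a single formula.

\begin{theorem}\label{thm:existence}
\hfill
\begin{enumerate}
\item $\J_T$ has an extension $E$ to $\FrmSup$, and $Eh(\nabla\alpha)=\nabla Th(\alpha)$.
\item If $T$ has finite fibers, then $\J_T$ has an extension to $\FrmP$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:JT determined} and Theorem~\ref{thm:reduction}, it is enough to define the extensions on finite frames. By Birkhoff duality, these are the frames $\Up(X)$ with $X$ a finite poset, and the frame homomorphisms $\Up(X)\to\Up(Y)$ are the maps $f^{-1}$ with $f\colon Y\to X$ monotone.

(1). Each join-preserving $h\colon\Up(X)\to\Up(Y)$ equals $\Diamond_R$ for a unique $R\subseteq Y\times X$ with ${\ge}\seq R\seq{\ge}=R$, namely $y\mathrel Rx$ iff $y\in h(\up x)$. The lifting $R_T$ satisfies the corresponding equation, so
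\[
E_0(\Diamond_R)=\Diamond_{R_T}\colon\Up(TX)\to\Up(TY)
\]
is well defined and preserves joins. Since $\Diamond_{R'}\circ\Diamond_R=\Diamond_{R'\seq R}$ and lifting preserves composites, $E_0$ preserves composites. The homomorphism $f^{-1}$ corresponds to $f\seq{\ge}$, so $E_0(f^{-1})=(Tf)^{-1}=\J_T(f^{-1})$. Thus, the extension $E$ exists.

We have $y\in\Diamond_RU$ iff $y\mathrel{(R\seq{\in})}U$. Lifting gives $\Diamond_{R_T}\sem\alpha=\sem{T\Diamond_R(\alpha)}$, which is the stated formula for finite frames. The general case follows by restricting $h$ to finite subframes and using functoriality.

(2). Each $h\colon\Up(X)\to\Up(Y)$ preserving finite meets equals $\Box_R$ for a unique $R\subseteq Y\times X$ with ${\le}\seq R\seq{\le}=R$, namely the relation for which $R[y]$ is the least upset $U$ with $y\in h(U)$. Put $E_0(\Box_R)=\Box_{R_T}$. As in (1), this is well defined, preserves composites, and sends $f^{-1}=\Box_{f\seq{\le}}$ to $(Tf)^{-1}$. The map $\Box_{R_T}$ preserves meets. All elements of $R_T[\zeta]$ have the shape of $\zeta$, so $R_T[\zeta]$ is finite. Thus, $\Box_{R_T}$ is also Scott-continuous.
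\end{proof}

The following uniqueness theorem makes no monotonicity assumption on the extension. Once monotonicity is established, we argue by adjoints as in \cite{CKW91}, using the standard factorizations through powerlocales (see \cite{JV91}). We denote the category of posets by $\Pos$ and the right adjoint of a frame homomorphism $g$ by $g_*$.

\begin{theorem}\label{thm:unique}
Let $F$ be a locally monotone endofunctor on $\Frm$. For each $\Sigma$, there is at most one functor $E\colon\Frm^\Sigma\to\Pos$ that agrees with $F$ on $\Frm$. Such a functor is locally monotone, and hence preserves adjunctions.
\end{theorem}

\begin{proof}
Let $h\le k$ be $\Sigma$-maps $L\to M$. The set $M'=\{(a,b)\mid a\le b\}$ is a subframe of $M\times M$, its projections satisfy $\pi_1\le\pi_2$, and $\langle h,k\rangle\colon L\to M'$ is a $\Sigma$-map. Therefore,
\[
Eh=F\pi_1\circ E\langle h,k\rangle\le F\pi_2\circ E\langle h,k\rangle=Ek.
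\]
Thus, $E$ preserves adjunctions, and so is determined on each $\Sigma$-map that is a left or right adjoint of a frame homomorphism. It remains to show that every $\Sigma$-map $h\colon L\to M$ is a composite of such maps and frame homomorphisms.

Let $L^\Sigma$ be the set of downsets of $L$ that are closed under the joins in $\Sigma$. By distributivity, it is a sublocale of the frame of downsets, and hence is a frame. The map $\dn\colon L\to L^\Sigma$ is a $\Sigma$-map, and it is right adjoint to the frame homomorphism $\bigvee\colon L^\Sigma\to L$. We have
\begin{equation}\label{eq:factor}
h=\overline h\circ\dn,\quad\text{where }\overline h(I)=\bigvee h[I].
\end{equation}
The map $\overline h$ preserves all joins because it has the right adjoint $m\mapsto h^{-1}(\dn m)$. If $\wedge\in\Sigma$, then $\overline h$ also preserves finite meets, and we are done.

If $\wedge\notin\Sigma$, then all join-preserving maps are $\Sigma$-maps, and it suffices to factor such a map $k\colon N\to M$. Let $\delta\colon N\to N'$ be the universal join-preserving map from $N$ into a frame. Then $k$ is $\delta$ followed by a frame homomorphism, and there is a frame homomorphism $\varepsilon$ with $\varepsilon\delta=\id$. Every element of $N'$ is a join of finite meets of elements $\delta(a)$. Since $\delta$ preserves joins and $\delta(\bigwedge A)\le\bigwedge\delta[A]$, we get $\delta\varepsilon\le\id$. Thus, $\delta$ is left adjoint to $\varepsilon$.
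\end{proof}

\begin{definition}
For a monotone map $h\colon L\to M$ between frames, define $h^\sharp\colon\J_T(L)\to\J_T(M)$ by
\[
h^\sharp(w)=\bigvee\{\nabla Th(\beta)\mid\beta\in TL\text{ and }\nabla\beta\le w\}.
\]
\end{definition}

\begin{proposition}\label{prop:formula}
If $E\colon\Frm^\Sigma\to\Pos$ is a functor that agrees with $\J_T$ on $\Frm$, then $Eh=h^\sharp$ for every $\Sigma$-map $h$.
\end{proposition}

\begin{proof}
For a frame homomorphism $g$ we have
\[
\J_T(g)_*(w)=\bigvee\{\nabla\gamma\mid\nabla Tg(\gamma)\le w\}=(g_*)^\sharp(w).
\]
For the second equality, if $\nabla\beta\le w$, then $\gamma=Tg_*(\beta)$ satisfies $\nabla Tg(\gamma)\le w$. If $\nabla Tg(\gamma)\le w$, then $\beta=Tg(\gamma)$ satisfies $\nabla\gamma\le\nabla Tg_*(\beta)$.

Now factor $h$ as in \eqref{eq:factor}. Since $E$ preserves adjunctions, $E(\dn)=\dn^\sharp$. The map $E\overline h$ preserves joins and sends $\nabla\gamma$ to $\nabla T\overline h(\gamma)$. This is clear if $\wedge\in\Sigma$. Otherwise it follows from Theorem~\ref{thm:existence}(1) and uniqueness on $\FrmSup$. Thus, $Eh=E\overline h\circ\dn^\sharp=h^\sharp$.
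\end{proof}

When $T$ has finite fibers, we write $\J_T^{\mathsf P}$ for the extension of $\J_T$ to $\FrmP$. For $T=\Pf$ it is the direct lift discussed at the end of \cite[Sec.~8]{ABC23b}.

\begin{corollary}\label{cor:Johnstone}
Johnstone's endofunctor $\J$ has exactly one extension to $\FrmP$. It sends $h\colon L\to M$ to the unique preframe homomorphism $h^\sharp$ such that, whenever $n\ge0$ and $a\le b_1,\dots,b_n$,
\[
h^\sharp(\Diamond_a\vee\Box_{b_1}\vee\dots\vee\Box_{b_n})=\Diamond_{h(a)}\vee\Box_{h(b_1)}\vee\dots\vee\Box_{h(b_n)}.
\]
\end{corollary}

\begin{proof}
Existence and uniqueness of the extension follow from Theorems~\ref{thm:existence} and~\ref{thm:unique}. The relations $\Diamond_{a\vee b}=\Diamond_a\vee\Diamond_b$ and $\Box_{a\vee b}\le\Diamond_a\vee\Box_b$ of $\J(L)$ show that every finite join of generators has the displayed form. Every element is a directed join of finite meets of such joins, so the formula determines $h^\sharp$.

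To verify the formula, we may restrict to finite subframes. So let $h=\Box_R\colon\Up(X)\to\Up(Y)$, with $X,Y$ finite. By Example~\ref{ex:functors}, $\Box_a$ is the set of subsets of $a$, and $\Diamond_a$ is the set of subsets of $X$ that meet $a$. A set $A\subseteq Y$ lies outside the left-hand side iff there is $B\subseteq X$ with
\[
B\subseteq R[A],\qquad A\subseteq R^{-1}[B],\qquad B\cap a=\varnothing,\qquad B\not\subseteq b_i\text{ for all }i.
\]
If some $B$ works, then so does $R[A]\setminus a$. Since $a\subseteq b_i$, this set works iff $A\cap\Box_Ra=\varnothing$ and $A\not\subseteq\Box_Rb_i$ for all $i$. This says that $A$ lies outside the right-hand side.
\end{proof}

\begin{remark}\label{rem:wpb}
The standing assumption on weak pullbacks cannot be avoided. Let $T'$ be any set functor, and let $F$ be a locally monotone endofunctor on $\Frm$ with $F(\Pow X)=\Pow(T'X)$ and $F(f^{-1})=(T'f)^{-1}$ on finite sets. A commutative square $fp=gq$ of sets is a weak pullback iff $f^{-1}\circ(g^{-1})_*=(p^{-1})_*\circ q^{-1}$. By Theorem~\ref{thm:unique}, an extension of $F$ to $\FrmP$ preserves this equation between maps of finite frames. So it can exist only if $T'$ preserves weak pullbacks of finite sets.
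\end{remark}

\section{Extending \texorpdfstring{$\J_T$}{J\_T} to other classes of maps}

In this section we show that Theorem~\ref{thm:existence} cannot be improved, and thereby complete the classification.

\begin{proposition}\label{prop:fibers}
If $\J_T$ extends to $\FrmP$, then $T$ has finite fibers.
\end{proposition}

\begin{proof}
Let $X$ be finite and $g\colon\Pow1\to\Pow X$ the unique frame homomorphism. Then $g_*$ is a preframe homomorphism, so $\J_T(g)_*\colon\Pow(TX)\to\Pow(T1)$ is Scott-continuous by Theorem~\ref{thm:unique}. This map sends $W$ to the set of those $s$ such that $W$ contains all elements of shape $s$. Since $TX$ is the directed union of its finite subsets, each fiber is contained in one of them.
\end{proof}

That liftings of datatypes to monotone predicate transformers need only be lax is familiar from program semantics (see \cite{dM92}). In our setting the failure is as widespread as possible.

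\begin{proposition}\label{prop:obstruction}
Suppose that $T$ is not linear.
\begin{enumerate}
\item There are monotone maps $h,k$ between finite frames with $(kh)^\sharp\ne k^\sharp h^\sharp$.
\item There are lattice homomorphisms $h,k$ between frames with $(kh)^\sharp\ne k^\sharp h^\sharp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s$ be the shape of an element whose base has at least two elements. By Lemma~\ref{lem:lifting}(3), every two-element set is the base of an element of shape $s$.

In both parts we define maps $h\colon\Pow Z\to\Pow Y$ and $k\colon\Pow Y\to\Pow1$ with $k(Y)=1$, and a set $w\subseteq TZ$ with $h^\sharp(w)=TY$. From $k(Y)=1$ we get $k^\sharp(TY)=T1$, by using the elements of $T\{Y\}$ in the definition of $k^\sharp$. So if $(kh)^\sharp=k^\sharp h^\sharp$, then $s\in(kh)^\sharp(w)$. By Lemma~\ref{lem:calculus}, there is then $\beta\in T\Pow Z$ of shape $s$ such that
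\begin{equation}\label{eq:beta}
\sem\beta\subseteq w\quad\text{and}\quad kh(U)=1\text{ for all }U\in\Base(\beta).
\end{equation}
Let $U_0$ be the intersection of $\Base(\beta)$. By Lemma~\ref{lem:calculus}(3), each element of $TU_0$ of shape $s$ lies in $\sem\beta$. To reach a contradiction, it is thus enough to find a two-element subset of $U_0$ that is not the base of any element of $w$.

(1). Let $Z=\{a,b,c\}$ and $Y=\{0,1\}$. Define $p\colon Z\to Y$ by $p(a)=0$ and $p(b)=p(c)=1$. Let $h(U)=p[U]$, and let $k(V)=1$ iff $V=Y$. Let $w$ consist of the elements whose base is one of $\varnothing$, $\{a\}$, $\{b\}$, $\{a,c\}$. Using the two sections of $p$, we see that $Tp[w]=TY$. If $\eta$ is the singleton map and $\zeta\in w$, then $\sem{T\eta(\zeta)}=\{\zeta\}$ and $\sem{T(h\eta)(\zeta)}=\{Tp(\zeta)\}$. Thus, $h^\sharp(w)=TY$.

By \eqref{eq:beta}, each $U\in\Base(\beta)$ contains $a$ and at least one of $b,c$. Put $r(U)=b$ if $b\in U$, and $r(U)=c$ otherwise. Then $Tr(\beta)\in\sem\beta\subseteq w$. The base of $Tr(\beta)$ is the range of $r$, which is contained in $\{b,c\}$ and therefore in $\{b\}$. Hence, $\{a,b\}\subseteq U_0$, as required.

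(2). Let $Z=\N\times\N$ and $Y=\N$, and fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. Let $h(U)=\{n\mid U[n]\in\mathcal U\}$, and let $k(V)=1$ iff $V\in\mathcal U$. Both maps are boolean homomorphisms. Put
\[
w=\{\zeta\in TZ\mid n'\le m\text{ for all }(n,m),(n',m')\in\Base(\zeta)\}.
\]
Given $\xi\in T\N$, choose an upper bound $N$ of its base and let $q(n)=\{n\}\times[N,\infty)$. By Lemma~\ref{lem:calculus}(2), $\sem{Tq(\xi)}\subseteq w$. Since $hq(n)=\{n\}$, we have $\xi\in\sem{T(hq)(\xi)}$. Thus, $h^\sharp(w)=TY$.

Because $kh$ preserves finite meets, \eqref{eq:beta} gives $kh(U_0)=1$. So $U_0$ has infinitely many first coordinates. Choose $(n,m),(n',m')\in U_0$ with $n'>\max(n,m)$. These two points form the required subset.
\end{proof}

\begin{proposition}\label{prop:linear}
The functor $T$ is linear iff $T\cong A+B\times(-)$ for some sets $A,B$. In this case $\J_T$ extends to every $\Frm^\Sigma$.
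\end{proposition}

\begin{proof}
Let $T$ be linear, $A=T\varnothing$, and $B=T1\setminus T\varnothing$. An element with nonempty base is determined by its shape and its base, which gives $TX\cong A+B\times X$ naturally in $X$. The converse is clear.

For such $T$, the relations $(\nabla1)$--$(\nabla3)$ say that the elements $\nabla a$ and $\nabla(b,1)$, for $a\in A$ and $b\in B$, are pairwise disjoint with join $1$, and that each $x\mapsto\nabla(b,x)$ preserves joins and binary meets. This is the usual presentation of the product frame $\Pow A\times L^B$. Thus, $\J_T(L)\cong\Pow A\times L^B$ naturally in $L$, and $h\mapsto\id\times h^B$ gives the extension.
\end{proof}

\begin{theorem}\label{thm:classification}
For each $\Sigma\subseteq\{\wedge,\vee,\up\}$, the only possible extension of $\J_T$ to $\Frm^\Sigma$ is $h\mapsto h^\sharp$. Moreover:
\begin{enumerate}
\item If $\{\vee,\up\}\subseteq\Sigma$, the extension always exists.
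\item If $\Sigma=\{\wedge,\up\}$, it exists iff $T$ has finite fibers.
\item In the other five cases, it exists iff $T$ is linear.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:formula}. Items (1) and (2) follow from Theorem~\ref{thm:existence} and Proposition~\ref{prop:fibers}. In (3), either $\Sigma=\{\up\}$, and all monotone maps between finite frames are $\Sigma$-maps, or $\up\notin\Sigma$, and all lattice homomorphisms are $\Sigma$-maps. Now apply Propositions~\ref{prop:obstruction} and~\ref{prop:linear}.
\end{proof}

In particular, among the eight categories, Johnstone's endofunctor extends precisely to $\Frm$, $\FrmSup$, and $\FrmP$.

\section{The endofunctor \texorpdfstring{$\V_T^{\mathsf R}$}{V\_T} on \texorpdfstring{$\KHausR$}{KHaus-R}}

In this section we determine when $\J_T$ preserves compactness, and then pass to spaces. We write $a^*$ for the pseudocomplement of $a$, and $a\prec b$ if $a^*\vee b=1$. The following lemma is from \cite[Sec.~4.2]{VVV13}; Proposition~\ref{prop:upsets} gives a short proof.

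\begin{lemma}\label{lem:regular}
If $\alpha\prec_T\beta$, then $\nabla\alpha\prec\nabla\beta$. Consequently, $\J_T$ preserves regularity.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:calculus}(2), $\alpha\prec_T\beta$ already holds in a finite subframe. Since frame homomorphisms preserve $\prec$, we may assume that the frame is $\Up(X)$. In any frame of upsets, $U\prec V$ iff $\dn U\subseteq V$. Lifting the inclusion ${\le}\seq{\in}\seq{\prec}\subseteq{\in}$ gives $\dn\sem\alpha\subseteq\sem\beta$. The second assertion now follows from Lemma~\ref{lem:cover}(1) applied to $\prec$.
\end{proof}

A frame is \emph{coherent} if its compact elements form a bounded sublattice that generates it under joins. The \emph{stably compact} frames are the retracts of coherent frames in $\Frm$ \cite[Sec.~VII.4]{Joh82}.

\begin{theorem}\label{thm:compact}
The following are equivalent.
\begin{enumerate}
\item $T$ preserves finite sets.
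\item $\J_T$ preserves compact frames.
\item $\J_T$ preserves compact regular frames.
\item $\J_T$ preserves stably compact frames.
\end{enumerate}
\end{theorem}

\begin{proof}
For finite $X$, the frame $\Pow X$ belongs to all three classes, while $\Pow(TX)$ is compact only if $TX$ is finite. So each of (2)--(4) implies (1).

Assume (1). Let $g\colon D\to L$ be a frame homomorphism such that $D$ is finite and all values of $g$ are compact. Then $g_*$ is a preframe homomorphism. By Theorems~\ref{thm:existence}(2) and~\ref{thm:unique}, the right adjoint $\J_T(g)_*=\J_T^{\mathsf P}(g_*)$ is Scott-continuous, so $\J_T(g)$ preserves compact elements. Since $\J_T(D)$ is finite by Proposition~\ref{prop:upsets}, all values of $\J_T(g)$ are compact.

If $L$ is compact, apply this to $2\to L$ to see that the top of $\J_T(L)$ is compact. This proves (2), and (3) follows by Lemma~\ref{lem:regular}. If $L$ is coherent, apply it to the inclusions $g$ of the finite bounded sublattices of compact elements. The images of the maps $\J_T(g)$ form a directed family of sublattices of compact elements, whose union generates $\J_T(L)$ under joins by Lemma~\ref{lem:cover}(1). Thus, $\J_T(L)$ is coherent. Functors preserve retracts, so (4) follows.
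\end{proof}

For the rest of the paper, $T$ preserves finite sets. By Theorem~\ref{thm:compact}, $\J_T^{\mathsf P}$ restricts to $\KRFrmP$. Sending a space $X$ to its frame of opens $\Op(X)$ and a closed relation $R$ to $\Box_R$ is a dual equivalence $\Op\colon\KHausR\to\KRFrmP$, which extends Isbell duality between $\KHaus$ and $\KRFrm$ \cite{Tow96,JKM01}.

\begin{definition}
For $X\in\KHaus$, let $\V_T(X)$ be the space of points of $\J_T(\Op(X))$, and identify $\Op(\V_T(X))$ with $\J_T(\Op(X))$. For a closed relation $R$, let $\V_T^{\mathsf R}(R)$ be the closed relation with $\Box_{\V_T^{\mathsf R}(R)}=(\Box_R)^\sharp$.
\end{definition}

Then $\V_T^{\mathsf R}$ is an endofunctor on $\KHausR$, and it restricts to an endofunctor $\V_T$ on $\KHaus$. For $T=\Pf$ the latter is naturally isomorphic to $\V$, by Example~\ref{ex:functors} and \cite[Sec.~III.4]{Joh82}.

\begin{theorem}\label{thm:KHaus}
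$\V_T^{\mathsf R}$ is the only endofunctor on $\KHausR$ that agrees with $\V_T$ on $\KHaus$. It sends a closed relation with projections $\pi_1,\pi_2$ to $\V_T(\pi_1)^\dagger\seq\V_T(\pi_2)$. In particular, the endofunctor $\V^{\mathsf R}$ of \cite{ABC23b} is the only extension of $\V$ to $\KHausR$.
\end{theorem}

\begin{proof}
Let $\N_\infty=\N\cup\{\infty\}$ be the one-point compactification of $\N$, and define $i_n\colon X\to X\times\N_\infty$ by $i_n(x)=(x,n)$. We first show that $\V_T(i_n)(p)$ converges to $\V_T(i_\infty)(p)$ for each $p\in\V_T(X)$. For $U$ open in $X\times\N_\infty$, let $v_n(U)$ be the largest open $V$ with $V\times[n,\infty]\subseteq U$. The maps $v_n$ increase to $i_\infty^{-1}$, and $v_n\le i_m^{-1}$ for $m\ge n$. Suppose that $\V_T(i_\infty)(p)\in\nabla\alpha$, that is, $p\in\nabla T(i_\infty^{-1})(\alpha)$. By Lemma~\ref{lem:cover}(2), $p\in\nabla Tv_n(\alpha)$ for some $n$. Therefore, $\V_T(i_m)(p)\in\nabla\alpha$ for all $m\ge n$, proving convergence.

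Let $G$ be an endofunctor on $\KHausR$ that agrees with $\V_T$ on $\KHaus$, and let $R\subseteq R'$ be closed relations from $X$ to $Y$. The relation
\[
W=\{((x,n),y)\mid x\mathrel Ry\}\cup\{((x,\infty),y)\mid x\mathrel{R'}y\}
\]
from $X\times\N_\infty$ to $Y$ is closed. We have $i_n\seq W=R$ for finite $n$ and $i_\infty\seq W=R'$. If $(p,q)\in G(R)$, then $(\V_T(i_n)(p),q)\in G(W)$ for all finite $n$. Since $G(W)$ is closed, the same holds for $n=\infty$, and so $(p,q)\in G(R')$. Thus, $G$ preserves inclusions.

For a function $f$, the converse $f^\dagger$ is the only relation $Q$ with $\id\subseteq f\seq Q$ and $Q\seq f\subseteq\id$. Hence, $G(f^\dagger)=\V_T(f)^\dagger$ for continuous $f$. Since $R=\pi_1^\dagger\seq\pi_2$, the formula follows, and with it uniqueness.
\end{proof}

\section{The endofunctor \texorpdfstring{$\LL_T$}{L\_T} on \texorpdfstring{$\devS$}{DeV-S}}\label{sec:deV}

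In this section we construct the de Vries dual of $\V_T^{\mathsf R}$ from the order and the subordinations alone. We need the following facts about $\devS$, for which we refer to \cite{dV62,ABC23a}. Its objects are the de Vries algebras $(B,\prec)$, its morphisms are the subordinations $S$ with ${\prec}\seq S=S=S\seq{\prec}$, and the identity on $(B,\prec)$ is $\prec$. There is an equivalence $\D\colon\KHausR\to\devS$, where $\D(X)$ is the algebra $\RO(X)$ of regular opens and
\[
a\mathrel{\D(R)}b\iff\cl(a)\subseteq\Box_Rb.
\]
Every de Vries algebra is isomorphic to some $\D(X)$ by a bijection that preserves and reflects $\le$ and $\prec$. Any such bijection $e$ gives an isomorphism $e\seq{\prec}$ in $\devS$.

For a subset $U$ of a preordered set $P$, let $U^\perp$ be the set of elements that have no common lower bound with any element of $U$. The sets with $U=U^{\perp\perp}$ form a complete boolean algebra, the \emph{boolean completion} of $P$.

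\begin{definition}
\hfill
\begin{enumerate}
\item For a de Vries algebra $(B,\prec)$, let $\LL_T(B)$ be the boolean completion of $P=T(B\setminus\{0\})$. For $\alpha\in TB$, put $[\alpha]=\{\gamma\in P\mid\gamma\le_T\alpha\}^{\perp\perp}$.
\item For a morphism $S\colon A\to B$ of $\devS$, put $u\mathrel{\LL_T(S)}w$ iff there are $n\ge0$, $\alpha_1,\dots,\alpha_n\in TA$, and $\beta_1,\dots,\beta_n\in TB$ such that
\[
u\le\bigvee_i[\alpha_i],\qquad\alpha_i\mathrel{S_T}\beta_i\text{ for all }i,\qquad\bigvee_i[\beta_i]\le w.
\]
\item Equip $\LL_T(B)$ with the relation $\LL_T(\prec)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:objects}
For $X\in\KHaus$ there is a boolean isomorphism
\[
e_X\colon\RO(\V_T(X))\to\LL_T(\RO(X))
\]
such that $e_X((\nabla\alpha)^{**})=[\alpha]$ for all $\alpha\in T\RO(X)$.
\end{lemma}

\begin{proof}
Let $L=\Op(X)$ and $P=T(\RO(X)\setminus\{\varnothing\})$. The nonempty regular opens form a basis of $X$, so Lemma~\ref{lem:cover}(1) gives
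\begin{equation}\label{eq:basis}
\nabla\alpha=\bigvee\{\nabla\gamma\mid\gamma\in P\text{ and }\gamma\le_T\alpha\}\qquad(\alpha\in TL).
\end{equation}
Moreover, $\nabla\gamma\ne0$ for $\gamma\in P$. Indeed, the map $h\colon L\to\Pow1$ sending exactly the nonempty opens to $1$ preserves joins. By Theorem~\ref{thm:existence}(1), its lift sends $0$ to $\varnothing$ and $\nabla\gamma$ to $\sem{Th(\gamma)}$, which contains the shape of $\gamma$. Together with $(\nabla1)$, $(\nabla2)$, and \eqref{eq:basis}, this shows that $\alpha,\beta\in P$ have a common lower bound in $P$ iff $\nabla\alpha\wedge\nabla\beta\ne0$.

For $w\in\J_T(L)$ and $U\subseteq P$, put $e(w)=\{\gamma\in P\mid\nabla\gamma\le w\}$ and $\sigma(U)=\bigvee_{\gamma\in U}\nabla\gamma$. By \eqref{eq:basis}, $\sigma e=\id$. By the previous paragraph, $U^\perp=e(\sigma(U)^*)$, and hence $U^{\perp\perp}=e(\sigma(U)^{**})$. Therefore, $e$ restricts to an order isomorphism $e_X$ from $\{w\mid w=w^{**}\}$ onto the boolean completion of $P$. The formula for $[\alpha]$ follows from \eqref{eq:basis}.
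\end{proof}

\begin{lemma}\label{lem:morphisms}
Let $R\colon X\to Y$ be a morphism of $\KHausR$, $u\in\RO(\V_T(X))$, and $w\in\RO(\V_T(Y))$. Then
\[
u\mathrel{\D(\V_T^{\mathsf R}(R))}w\iff e_X(u)\mathrel{\LL_T(\D(R))}e_Y(w).
\]
\end{lemma}

\begin{proof}
Put $h=\Box_R$ and $S=\D(R)$. The left-hand side says that $\cl(u)\subseteq h^\sharp(w)$. By Lemma~\ref{lem:objects}, the right-hand side says that there are finitely many pairs $\alpha_i\mathrel{S_T}\beta_i$ with $u\subseteq(\bigcup_i\nabla\alpha_i)^{**}$ and $\nabla\beta_i\subseteq w$.

Suppose that such pairs exist. Since $a\mathrel Sb$ implies $a\prec h(b)$, we have $\alpha_i\prec_TTh(\beta_i)$. By Lemma~\ref{lem:regular},
\[
\cl(\nabla\alpha_i)\subseteq\nabla Th(\beta_i)\subseteq h^\sharp(w).
\]
Therefore, $\cl(u)\subseteq\bigcup_i\cl(\nabla\alpha_i)\subseteq h^\sharp(w)$.

For the converse, let $c\in\Op(Y)$ and $x\in h(c)$. Since $R[x]$ is closed, there is $b\in\RO(Y)$ with $R[x]\subseteq b\subseteq c$. Then $x\in h(b)$, so $x$ has a regular open neighborhood $a$ with $a\mathrel Sb$. This shows that $h(c)=\bigcup\{a\mid a\mathrel{(S\seq{\subseteq})}c\}$. Applying Lemma~\ref{lem:cover}(1) to each term in the definition of $h^\sharp(w)$ gives
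\[
h^\sharp(w)\subseteq\bigcup\{\nabla\alpha\mid\alpha\mathrel{S_T}\beta\text{ for some }\beta\in T\RO(Y)\text{ with }\nabla\beta\subseteq w\}.
\]
If $\cl(u)\subseteq h^\sharp(w)$, then compactness of $\V_T(X)$ yields the required finitely many pairs.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ preserve finite sets. Then $\LL_T$ is an endofunctor on $\devS$, and both squares below commute up to natural isomorphism.
\[
\begin{tikzcd}[column sep=5pc, row sep=4pc]
\KRFrmP \arrow[d, "\J_T^{\mathsf P}"'] & \KHausR \arrow[l, "\Op"'] \arrow[r, "\D"] \arrow[d, "\V_T^{\mathsf R}"] & \devS \arrow[d, "\LL_T"] \\
\KRFrmP & \KHausR \arrow[l, "\Op"] \arrow[r, "\D"'] & \devS
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
The left square commutes by the definition of $\V_T^{\mathsf R}$. The definition of $\LL_T$ is invariant under bijections that preserve and reflect $\le$ and $\prec$. So, to see that it is an endofunctor, it is enough to consider the objects $\D(X)$ and the morphisms $\D(R)$. Lemma~\ref{lem:morphisms} applied to the identity relation shows that $e_X$ preserves and reflects $\prec$. Thus, $\LL_T(\D(X))$ is a de Vries algebra. Applied to an arbitrary $R$, the lemma shows that $e_X$ and $e_Y$ identify $\LL_T(\D(R))$ with $\D(\V_T^{\mathsf R}(R))$. Consequently, $\LL_T(\D(R))$ is a morphism of $\devS$, the assignment $\LL_T$ preserves composites and identities, and the isomorphisms $e_X\seq{\prec}$ are natural in $X$.
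\end{proof}

\begin{remark}
Let $T=\Pf$. By Theorem~\ref{thm:KHaus}, $\V_T^{\mathsf R}$ is naturally isomorphic to $\V^{\mathsf R}$. Since $\D$ and $\Op$ are (dual) equivalences, $\LL_T$ and the restriction of $\J_T^{\mathsf P}$ to $\KRFrmP$ are naturally isomorphic to the endofunctors $\LL^{\mathsf S}$ and $\J^{\mathsf P}$ of \cite[Sec.~8]{ABC23b}. Thus, $\LL^{\mathsf S}(B)$ is the boolean completion of the set of finite subsets of $B\setminus\{0\}$ under the Egli--Milner preorder, and $\J^{\mathsf P}$ is given by the formula in Corollary~\ref{cor:Johnstone}.
\end{remark}

\end{document}
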